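\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amssymb,amsmath,amsthm,mathtools,booktabs}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\TA}{\mathsf{TA}}
\newcommand{\Sen}{\mathsf{Sen}}
\newcommand{\A}{\mathfrak{A}}
\newcommand{\B}{\mathfrak{B}}
\newcommand{\act}{\mathfrak{a}}
\newcommand{\comp}{\mathbin{;}}
\newcommand{\tr}[1]{\xRightarrow{#1}}
\newcommand{\red}{\mathord{\upharpoonright}}
\newcommand{\Exists}[1]{\exists #1\,{\cdot}\,}
\newcommand{\rn}[1]{\ensuremath{(\mathit{#1})}}
\newcommand{\prule}[3]{\rn{#1}\ \dfrac{#2}{#3}}
\newcommand{\minisec}[1]{\par\smallskip\noindent\textit{#1}.\enspace}

\title{Completeness of Transition Algebra without Forcing}
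\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Transition algebra extends many-sorted first-order logic with composition, union and iteration of transition relations. It is not compact, and its models may have empty carriers. Hashimoto, G\u{a}in\u{a} and \c{T}u\c{t}u proved that an infinitary calculus for this logic is complete over countable signatures by developing forcing over a category of signatures. We give a short, direct proof of the same theorem for the same calculus. Each connective other than negation is described by a list of \emph{witnesses}, and its elimination rule, read backwards, says that some witness can be added consistently. The variables discharged by these rules serve as Henkin constants. One chain of consistent presentations and one induction with three cases then yield a countable model.
\end{abstract}

\noindent\textbf{Keywords:} transition algebra, completeness, infinitary proof rules, empty carriers, Henkin's method

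\section{Introduction}

Transition algebra ($\TA$) was proposed by Hashimoto, G\u{a}in\u{a} and \c{T}u\c{t}u~\cite{HGT} as a foundation for specification languages that are executed by rewriting. Equations describe the states of a system, and actions in the style of dynamic logic describe how the states evolve. The main theorem of~\cite{HGT} states that, over a countable signature, a calculus with an infinitary rule for iteration derives exactly the semantic consequences of any set of sentences.

\minisec{Motivation}
Two features of $\TA$ obstruct the textbook proof of completeness. Because of iteration, the union of a chain of consistent sets need not be consistent. Because carriers may be empty, merely declaring a new constant can destroy consistency. In~\cite{HGT}, both obstacles are overcome by extending Robinson's forcing to a category of signatures. That proof introduces forcing properties, strong and weak forcing relations, generic sets and generic models. It uses compactness and completeness of the atomic fragment, and it runs three inductions on sentences, each with seven cases, to show that forcing persists, that generic models exist, and that weak forcing is derivability. The sequel~\cite{HG} keeps the forcing method and builds on the completeness theorem, of which we know no other proof. Our aim is to prove the theorem without this apparatus.

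\minisec{Witnesses}
A sentence that is neither atomic nor a negation asserts that one of several simpler situations occurs: some disjunct holds, some number of iterations suffices, some intermediate state or some value of a variable exists. We call these situations its witnesses. We go through the sentences one at a time, and whenever we accept a sentence we add a witness for it at once. This removes the first obstacle, since we only ever need consistency at finite stages. It also removes the second: the only constants we declare are the variables of an elimination rule, and that rule itself guarantees consistency. No stock of Henkin constants is prepared, so no freshness conditions or renaming of derivations are needed. The whole argument occupies Sections~\ref{sec:witnesses} and~\ref{sec:completeness}. The sections before them recall the logic and its calculus, and no result from the literature is assumed.

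\minisec{Earlier work}
The ingredients are classical. The term model is Henkin's~\cite{Henkin49}. Choosing an instance of an infinite disjunction at a finite stage goes back to the work of Henkin~\cite{Henkin54} and Orey~\cite{Orey} on $\omega$-logic. It also underlies model existence for infinitary logic~\cite{Keisler}, Goldblatt's abstract account of Henkin proofs~\cite{Goldblatt}, and strong completeness for propositional dynamic logic~\cite{RKV}. Treating several connectives through one table, and building a model from the parameters that the rules introduce, are familiar from tableaux~\cite{Smullyan}. From~\cite{HGT} we keep the idea of letting the signature grow only on demand, together with the dovetailed enumeration that this requires. Lemma~\ref{lem:witness}(2) below is a streamlined form of an extension lemma in the appendix of that paper. Our contribution is to show that these steps lead straight to a model, with no forcing relation in between.

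\section{Transition algebra}\label{sec:ta}

We recall the definitions of~\cite{HGT}. Throughout, \emph{countable} means finite or countably infinite.

\minisec{Signatures}
A \emph{signature} $\Sigma=(S,F\supseteq M,L)$ has a set $S$ of sorts, a set $F$ of function symbols $\sigma\colon s_1\dots s_n\to s$, a subset $M$ of \emph{monotonic} symbols, and a set $L$ of \emph{transition labels}. It is countable if $S$, $F$ and $L$ are. We write $T_\Sigma$ for its algebra of ground terms. A \emph{morphism} $\chi\colon\Sigma\to\Sigma'$ maps sorts, function symbols and labels to those of $\Sigma'$, respecting arities and monotonic symbols.

A \emph{variable} for $\Sigma$ is a triple $\langle v,s,\Sigma\rangle$, where $s\in S$ and $v$ belongs to a fixed countably infinite set of names. Its last component keeps it apart from the symbols of $\Sigma$. A \emph{block} is a finite set $X$ of variables with distinct names,\footnote{Distinctness of names is explicit in~\cite{HG}. It prevents a morphism that identifies two sorts from identifying two variables of a block.} and $\Sigma[X]$ is $\Sigma$ with the members of $X$ added as constants.

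\minisec{Models}
A \emph{$\Sigma$-model} $\A$ is an $(S,F)$-algebra, whose carriers may be empty, with a binary relation $\lambda^\A$ on each carrier for each $\lambda\in L$. For every $\sigma\in M$ and every argument position, $(a,b)\in\lambda^\A$ must imply $(\sigma^\A(\dots,a,\dots),\sigma^\A(\dots,b,\dots))\in\lambda^\A$, the other arguments being fixed. The model is \emph{reachable} if each of its elements is the value of a ground term, and countable if its carriers are. The \emph{reduct} $\A\red_\chi$ of a $\Sigma'$-model along $\chi\colon\Sigma\to\Sigma'$ interprets each sort or symbol $z$ as $\A$ interprets $\chi(z)$. In this situation $\A$ is an \emph{expansion} of $\A\red_\chi$.

\minisec{Sentences}
Actions, and the set $\Sen(\Sigma)$ of sentences, are generated by
\[
\act\Coloneqq\lambda\mid\act\comp\act\mid\act\cup\act\mid\act^*,
\qquad
\phi\Coloneqq t=u\mid t\tr{\act}u\mid\neg\phi\mid\textstyle\bigvee\Phi\mid\Exists{X}\psi .
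\]
Here $t,u\in T_\Sigma$ have the same sort, $\Phi$ is a finite set of $\Sigma$-sentences, $X$ is a block, and $\psi\in\Sen(\Sigma[X])$. We put $\bot=\bigvee\emptyset$. For $n\geq1$, $\act^n$ is the $n$-fold composition of $\act$, while $t\tr{\act^0}u$ stands for $t=u$. Equations and sentences $t\tr{\lambda}u$ with $\lambda\in L$ are \emph{atomic}. A sentence is \emph{compound} if it is neither atomic nor a negation.

A morphism $\chi\colon\Sigma\to\Sigma'$ translates sentences symbol by symbol. At a quantifier, $\chi(\Exists{X}\psi)=\Exists{X'}\chi'(\psi)$, where $X'$ contains a copy $x'=\langle v,\chi(s),\Sigma'\rangle$ of each $x=\langle v,s,\Sigma\rangle\in X$, and $\chi'$ extends $\chi$ by $x\mapsto x'$. Translations and reducts are defined in the same way for \emph{generalized morphisms}, which may send constants to ground terms. For example, a \emph{substitution} $\theta\colon X\to T_\Sigma$, extended by the identity on $\Sigma$, is a generalized morphism $\Sigma[X]\to\Sigma$. Translation respects identities and composition. Along an inclusion it changes only the last components of bound variables, so we regard $\Sen(\Sigma)$ as a subset of $\Sen(\Sigma')$ when $\Sigma\subseteq\Sigma'$.

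\minisec{Satisfaction relation}
On each carrier, the operators $\comp$, $\cup$ and ${}^*$ denote relational composition, union and reflexive-transitive closure. We have $\A\models t=u$ iff $t^\A=u^\A$, and $\A\models t\tr{\act}u$ iff $(t^\A,u^\A)\in\act^\A$. Negation and disjunction are classical, and $\A\models\Exists{X}\psi$ iff some expansion of $\A$ to $\Sigma[X]$ satisfies $\psi$. We write $\Gamma\models_\Sigma\Phi$ if every $\Sigma$-model of $\Gamma$ is a model of $\Phi$. The next fact is routine and is proved in the appendix.

\begin{proposition}[Satisfaction condition]\label{prop:sat}
If $\chi\colon\Sigma\to\Sigma'$ is a generalized morphism, $\A$ is a $\Sigma'$-model and $\phi\in\Sen(\Sigma)$, then $\A\red_\chi\models\phi$ iff $\A\models\chi(\phi)$.
\end{proposition}

\section{Entailment relations}\label{sec:entailment}

An \emph{entailment relation} gives, for each signature $\Sigma$, a relation $\vdash_\Sigma$ between sets of $\Sigma$-sentences that obeys the following rules. We omit braces around single sentences, and an omitted subscript is $\Sigma$.
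\begin{gather*}
\prule{Monotonicity}{\Phi\subseteq\Gamma}{\Gamma\vdash\Phi}
\qquad
\prule{Transitivity}{\Gamma\vdash\Phi\quad\Phi\vdash\Psi}{\Gamma\vdash\Psi}
\\[1ex]
\prule{Union}{\Gamma\vdash\phi\ \text{ for all }\phi\in\Phi}{\Gamma\vdash\Phi}
\qquad
\prule{Translation}{\Gamma\vdash\Phi}{\chi(\Gamma)\vdash_{\Sigma'}\chi(\Phi)}\ \text{ for morphisms }\chi\colon\Sigma\to\Sigma'
\end{gather*}

\begin{definition}[Dynamic entailment~\cite{HGT}]\label{def:calculus}
From now on, $\vdash$ is the least entailment relation closed under the rules below.
\end{definition}

\noindent\textbf{Basic rules}
\begin{gather*}
\prule{R}{}{\Gamma\vdash t=t}
\qquad
\prule{S}{\Gamma\vdash t=u}{\Gamma\vdash u=t}
\qquad
\prule{T}{\Gamma\vdash t=u\quad\Gamma\vdash u=w}{\Gamma\vdash t=w}
\\[1ex]
\prule{F}{\Gamma\vdash t_i=u_i\ \text{ for }1\leq i\leq n}{\Gamma\vdash\sigma(t_1,\dots,t_n)=\sigma(u_1,\dots,u_n)}
\qquad
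\prule{P}{\Gamma\vdash t=t'\quad\Gamma\vdash u=u'\quad\Gamma\vdash t\tr{\lambda}u}{\Gamma\vdash t'\tr{\lambda}u'}
\\[1ex]
\prule{M}{\Gamma\vdash t_j\tr{\lambda}u}{\Gamma\vdash\sigma(t_1,\dots,t_j,\dots,t_n)\tr{\lambda}\sigma(t_1,\dots,u,\dots,t_n)}\ \text{ for }\sigma\in M
\end{gather*}

\noindent\textbf{Rules for actions}
\begin{gather*}
\prule{Comp_I}{\Gamma\vdash t\tr{\act_1}w\quad\Gamma\vdash w\tr{\act_2}u}{\Gamma\vdash t\tr{\act_1\comp\act_2}u}
\\[1ex]
\prule{Comp_E}{\Gamma\vdash t\tr{\act_1\comp\act_2}u\quad\Gamma\cup\{t\tr{\act_1}x,\ x\tr{\act_2}u\}\vdash_{\Sigma[x]}\gamma}{\Gamma\vdash\gamma}
\\[1ex]
\prule{Union_I}{\Gamma\vdash t\tr{\act_i}u}{\Gamma\vdash t\tr{\act_1\cup\act_2}u}
\qquad
\prule{Union_E}{\Gamma\vdash t\tr{\act_1\cup\act_2}u\quad\Gamma\cup\{t\tr{\act_i}u\}\vdash\gamma\ \text{ for }i=1,2}{\Gamma\vdash\gamma}
\\[1ex]
\prule{Star_I}{\Gamma\vdash t\tr{\act^n}u}{\Gamma\vdash t\tr{\act^*}u}
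\qquad
\prule{Star_E}{\Gamma\vdash t\tr{\act^*}u\quad\Gamma\cup\{t\tr{\act^n}u\}\vdash\gamma\ \text{ for all }n\in\omega}{\Gamma\vdash\gamma}
\end{gather*}

\noindent\textbf{Rules for Boolean connectives}
\begin{gather*}
\prule{Neg_D}{\Gamma\vdash\neg\neg\phi}{\Gamma\vdash\phi}
\quad
\prule{False}{\Gamma\vdash\bot}{\Gamma\vdash\phi}
\quad
\prule{Neg_I}{\Gamma\cup\{\phi\}\vdash\bot}{\Gamma\vdash\neg\phi}
\quad
\prule{Neg_E}{\Gamma\vdash\neg\phi}{\Gamma\cup\{\phi\}\vdash\bot}
\\[1ex]
\prule{Disj_I}{\Gamma\vdash\phi}{\Gamma\vdash\bigvee\Phi}\ \text{ for }\phi\in\Phi
\qquad
\prule{Disj_E}{\Gamma\vdash\bigvee\Phi\quad\Gamma\cup\{\phi\}\vdash\gamma\ \text{ for all }\phi\in\Phi}{\Gamma\vdash\gamma}
\end{gather*}

\noindent\textbf{Rules for quantifiers}
\begin{gather*}
\prule{Quant_I}{\Gamma\cup\{\psi\}\vdash_{\Sigma[X]}\gamma}{\Gamma\cup\{\Exists{X}\psi\}\vdash\gamma}
\qquad
\prule{Quant_E}{\Gamma\cup\{\Exists{X}\psi\}\vdash\gamma}{\Gamma\cup\{\psi\}\vdash_{\Sigma[X]}\gamma}
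\\[1ex]
\prule{Subst}{\Gamma\vdash\theta(\psi)}{\Gamma\vdash\Exists{X}\psi}\ \text{ for }\theta\colon X\to T_\Sigma
\end{gather*}
In all these rules, $\Gamma$ and $\gamma$ are over $\Sigma$. Soundness is checked in the appendix.

\begin{proposition}[Soundness]\label{prop:sound}
If $\Gamma\vdash_\Sigma\Phi$, then $\Gamma\models_\Sigma\Phi$.
\end{proposition}

A \emph{presentation} is a pair $(\Sigma,\Gamma)$ with $\Gamma\subseteq\Sen(\Sigma)$. It is \emph{consistent} if $\Gamma\nvdash_\Sigma\bot$. We use two immediate consequences of the rules.
\begin{itemize}
\item \emph{Weakening.} If $\Gamma\vdash_\Sigma\phi$, $\Sigma\subseteq\Sigma'$ and $\Gamma\subseteq\Gamma'$, then $\Gamma'\vdash_{\Sigma'}\phi$. This follows from \rn{Translation}, \rn{Monotonicity} and \rn{Transitivity}.
\item \emph{Contradiction.} If $\Gamma\vdash\phi$ and $\Gamma\vdash\neg\phi$, then $\Gamma\vdash\bot$. Indeed, \rn{Monotonicity} and \rn{Union} give $\Gamma\vdash\Gamma\cup\{\phi\}$, and \rn{Neg_E} and \rn{Transitivity} then apply.
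\end{itemize}

\section{Witnesses}\label{sec:witnesses}

In this section we bring the five kinds of compound sentence under one definition, and use it to prove a Lindenbaum lemma.

\begin{definition}[Witness]\label{def:witness}
The \emph{$\Sigma$-witnesses} of a compound $\Sigma$-sentence are the finite sets of $\Sigma$-sentences listed next to it in this table.
\begin{center}
\renewcommand{\arraystretch}{1.45}
\begin{tabular}{llll}
\toprule
Sentence & Witnesses & Introduction & Elimination\\
\midrule
$\bigvee\Phi$ & $\{\psi\}$ for $\psi\in\Phi$ & \rn{Disj_I} & \rn{Disj_E}\\
$t\tr{\act_1\cup\act_2}u$ & $\{t\tr{\act_i}u\}$ for $i=1,2$ & \rn{Union_I} & \rn{Union_E}\\
$t\tr{\act^*}u$ & $\{t\tr{\act^n}u\}$ for $n\in\omega$ & \rn{Star_I} & \rn{Star_E}\\
$t\tr{\act_1\comp\act_2}u$ & $\{t\tr{\act_1}w,\ w\tr{\act_2}u\}$ for $w\in T_\Sigma$ of the sort of $t$ & \rn{Comp_I} & \rn{Comp_E}\\
$\Exists{X}\psi$ & $\{\theta(\psi)\}$ for $\theta\colon X\to T_\Sigma$ & \rn{Subst} & \rn{Quant_I}\\
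\bottomrule
\end{tabular}
\end{center}
\end{definition}

A witness remains a witness when constants are added to the signature. The \emph{rank} of a sentence is the pair $(d,k)$, where $d$ is the greatest nesting depth of ${}^*$ in it and $k$ counts the occurrences of $\neg$, $\bigvee$, $\exists$, $\comp$ and $\cup$. Ranks are well-ordered lexicographically.

\begin{lemma}[Witness properties]\label{lem:witness}
Let $\phi$ be a compound $\Sigma$-sentence.
\begin{enumerate}
\item If $\Gamma$ entails over $\Sigma$ every member of some $\Sigma$-witness of $\phi$, then $\Gamma\vdash_\Sigma\phi$.
\item If $(\Sigma,\Gamma)$ is consistent and $\phi\in\Gamma$, then $(\Sigma[X],\Gamma\cup W)$ is consistent for some block $X$ and some $\Sigma[X]$-witness $W$ of $\phi$.
\item A reachable $\Sigma$-model satisfies $\phi$ iff it satisfies some $\Sigma$-witness of $\phi$.
\item The members of a witness of $\phi$ have smaller rank than $\phi$.
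\end{enumerate}
\end{lemma}

\begin{proof}
(1) This is the introduction rule named in the table.

(2) Since $\Gamma\vdash_\Sigma\phi$ and $\Gamma\nvdash_\Sigma\bot$, one of the premises of the form $\Gamma\cup W\vdash_{\Sigma[X]}\bot$ in the elimination rule for $\phi$, taken with $\gamma=\bot$, must fail. In the first three rows, $X=\emptyset$ and $W$ is a witness. In the fourth, $X=\{x\}$ and $W$ is the witness given by $w=x$. In the fifth, $\phi=\Exists{X}\psi$ and $W=\{\psi\}$. Over $\Sigma[X]$, the sentence $\phi$ binds copies $x'$ of the variables $x\in X$, and the substitution $x'\mapsto x$ turns its body back into $\psi$. So $W$ is a witness in this case too.

(3) In the first three rows this is the definition of satisfaction. In the last two, reachability says that every intermediate element has the form $w^\A$ and every valuation of $X$ has the form $x\mapsto\theta(x)^\A$. By Proposition~\ref{prop:sat}, that valuation satisfies $\psi$ iff $\A\models\theta(\psi)$.

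(4) In the third row $d$ decreases. In the other rows $d$ does not increase and $k$ decreases, because substituting terms increases neither number.
\end{proof}

\begin{lemma}[Lindenbaum's lemma]\label{lem:lindenbaum}
Let $(\Sigma,\Gamma)$ be consistent, with $\Sigma$ countable. There are a countable extension $\Sigma_\omega$ of $\Sigma$ by constants and a set $H$ with $\Gamma\subseteq H\subseteq\Sen(\Sigma_\omega)$ such that:
\begin{enumerate}
\item[\textup{(H1)}] $H$ is closed under the basic rules over $\Sigma_\omega$, with ``$\Gamma\vdash\phi$'' read as ``$\phi\in H$'';
\item[\textup{(H2)}] for every $\Sigma_\omega$-sentence $\phi$, we have $\neg\phi\in H$ iff $\phi\notin H$;
\item[\textup{(H3)}] a compound $\Sigma_\omega$-sentence belongs to $H$ iff one of its $\Sigma_\omega$-witnesses is included in $H$.
\end{enumerate}
\end{lemma}

\begin{proof}
We build an increasing chain of consistent presentations $(\Sigma_n,\Gamma_n)$, starting from $(\Sigma_0,\Gamma_0)=(\Sigma,\Gamma)$. Each step adds finitely many constants, so $\Sen(\Sigma_n)$ is countable, and we fix an enumeration of it as soon as $\Sigma_n$ is defined. At step $n$, write $n+1=2^i(2j+1)$ and let $\phi_n$ be the $j$-th sentence of $\Sigma_i$. It is a $\Sigma_n$-sentence because $i\leq n$. Obtain $(\Sigma_{n+1},\Gamma_{n+1})$ as follows.
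\begin{itemize}
\item If $\Gamma_n\vdash_{\Sigma_n}\neg\phi_n$, change nothing.
\item Otherwise $(\Sigma_n,\Gamma_n\cup\{\phi_n\})$ is consistent, by \rn{Neg_I}. Add $\phi_n$ and, if $\phi_n$ is compound, also add the constants and the witness supplied by Lemma~\ref{lem:witness}(2).
\end{itemize}
Put
\[
\Sigma_\omega=\bigcup_{n\in\omega}\Sigma_n,
\qquad
H=\{\phi\mid\Gamma_n\vdash_{\Sigma_n}\phi\text{ for some }n\}.
\]
Then $H$ includes each $\Gamma_n$. Every $\Sigma_\omega$-sentence lies in some $\Sen(\Sigma_i)$, and is therefore one of the $\phi_n$. By weakening, given finitely many members of $H$ and finitely many $\Sigma_\omega$-terms, there is a \emph{common stage} $m$ at which these sentences are derivable and these terms belong to $T_{\Sigma_m}$.

(H1) Apply the rule at a common stage for its premises and its terms.

(H2) Step $n$ ensures that $\phi_n$ or $\neg\phi_n$ is in $H$. If both were, the presentation at a common stage would be inconsistent.

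(H3) If $\phi_n\in H$ is compound, then $\neg\phi_n\notin H$, so step $n$ added a witness of $\phi_n$. Conversely, let $W\subseteq H$ be a $\Sigma_\omega$-witness of $\phi_n$. Take a common stage $m\geq n$ for $W$ and for the terms $w$ or $\theta(x)$, if any, that determine $W$. Then $W$ is a $\Sigma_m$-witness of $\phi_n$, and Lemma~\ref{lem:witness}(1) gives $\phi_n\in H$.
\end{proof}

\section{Completeness}\label{sec:completeness}

Properties (H1)--(H3) are all that a term model needs. In particular, we do not have to show that $H$ is consistent or closed under the infinitary rule.

\begin{theorem}[Model existence]\label{th:model}
Every consistent presentation $(\Sigma,\Gamma)$ with $\Sigma$ countable has a countable model.
\end{theorem}

\begin{proof}
Take $\Sigma_\omega$ and $H$ from Lemma~\ref{lem:lindenbaum}. By (H1) for \rn{R}, \rn{S}, \rn{T} and \rn{F}, the pairs $(t,u)$ with $(t=u)\in H$ form a congruence on $T_{\Sigma_\omega}$. Let $\B$ be the quotient algebra, with
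\[
([t],[u])\in\lambda^\B\quad\text{iff}\quad(t\tr{\lambda}u)\in H .
\]
This is independent of the representatives by \rn{P}, and the symbols of $M$ are monotonic by \rn{M}. Thus $\B$ is a $\Sigma_\omega$-model. Since $t^\B=[t]$, it is reachable and countable. We prove by induction on rank that $\B\models\phi$ iff $\phi\in H$, for all $\phi\in\Sen(\Sigma_\omega)$.
\begin{itemize}
\item If $\phi$ is atomic, this is the definition of $\B$.
\item If $\phi=\neg\psi$, then $\B\models\phi$ iff $\psi\notin H$ by the induction hypothesis, and $\psi\notin H$ iff $\phi\in H$ by (H2).
\item If $\phi$ is compound, then, with $W$ ranging over its $\Sigma_\omega$-witnesses,
\begin{align*}
\B\models\phi
&\iff\B\models W\text{ for some }W&&\text{by Lemma~\ref{lem:witness}(3)}\\
&\iff W\subseteq H\text{ for some }W&&\text{by Lemma~\ref{lem:witness}(4) and induction}\\
&\iff\phi\in H&&\text{by (H3).}
\end{align*}
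\end{itemize}
Hence $\B\models\Gamma$. By Proposition~\ref{prop:sat}, the reduct of $\B$ to $\Sigma$ is a model of $\Gamma$.
\end{proof}

\begin{theorem}[Completeness]\label{th:completeness}
Let $\Sigma$ be a countable signature, $\Gamma\subseteq\Sen(\Sigma)$ and $\phi\in\Sen(\Sigma)$. Then $\Gamma\vdash_\Sigma\phi$ iff $\Gamma\models_\Sigma\phi$.
\end{theorem}

\begin{proof}
One direction is Proposition~\ref{prop:sound}. If $\Gamma\nvdash_\Sigma\phi$, then $(\Sigma,\Gamma\cup\{\neg\phi\})$ is consistent, by \rn{Neg_I} and \rn{Neg_D}. Theorem~\ref{th:model} provides a model of $\Gamma$ in which $\phi$ fails.
\end{proof}

An example from~\cite{HGT}, in which the two obstacles occur together, shows the construction at work.

\begin{example}
Let $\Sigma$ have sorts $s_0,s_1,\dots$, constants $c,d$ of sort $s_0$, and a label $\lambda$. Let $\Gamma$ contain $c\tr{\lambda^*}d$ and, for each $k\in\omega$, a sentence saying that $c\tr{\lambda^k}d$ fails if $s_k$ is inhabited. Declaring constants of finitely many sorts leaves $\Gamma$ satisfiable, but declaring a constant of every sort does not. Our chain reaches $c\tr{\lambda^*}d$ at a finite stage and adds a witness $c\tr{\lambda^k}d$. A constant of sort $s_k$ would now make the presentation inconsistent. Since every stage is consistent, no such constant is ever declared, and $\B_{s_k}$ is empty.
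\end{example}

\section{Conclusions}

We have proved the completeness theorem of~\cite{HGT} in its full generality: the set of hypotheses is arbitrary, there may be infinitely many sorts, carriers may be empty, and function symbols may be monotonic. Theorem~\ref{th:model} is the downward L\"owenheim--Skolem theorem of that paper. The forcing relations, the generic sets and the separate theory of the atomic fragment are gone, and the three seven-case inductions have become one induction with three cases, supported by a five-row table.

For completeness, countability serves only to list the sentences in a sequence of length $\omega$. It cannot be dropped, since the calculus is incomplete over uncountable signatures~\cite{HGT}. Forcing over a category of signatures has further applications in model theory~\cite{HG}, which we have not addressed.

\appendix
\section{Proofs for Sections~\ref{sec:ta} and~\ref{sec:entailment}}

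\begin{proof}[Proof of Proposition~\ref{prop:sat}]
By induction on terms, $t^{\A\red_\chi}=\chi(t)^\A$. By induction on actions, the relation $\act^{\A\red_\chi}$ at sort $s$ is the relation $\chi(\act)^\A$ at sort $\chi(s)$, since both are computed by the same operations on the same carrier. This proves the claim for equations and transitions. We continue by induction on the structure of $\phi$, for all $\chi$ and $\A$ at once. Negations and disjunctions are immediate.

Let $\phi=\Exists{X}\psi$. An expansion of $\A$ to $\Sigma'[X']$ and an expansion of $\A\red_\chi$ to $\Sigma[X]$ both amount to choosing an element of $\A_{\chi(s)}$ for each $x\in X$, where $s$ is the sort of $x$. So $\B\mapsto\B\red_{\chi'}$ is a bijection from the former expansions to the latter. The induction hypothesis says that $\B\models\chi'(\psi)$ iff $\B\red_{\chi'}\models\psi$, and the claim follows.
\end{proof}

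\begin{proof}[Proof of Proposition~\ref{prop:sound}]
By the minimality of $\vdash$, it suffices to check that $\models$ obeys every rule. The rules \rn{Translation} and \rn{Subst} follow from Proposition~\ref{prop:sat}. Apart from \rn{Comp_E}, \rn{Quant_I} and \rn{Quant_E}, the others restate the definitions of consequence, of a model and of satisfaction. For the two star rules, recall that $(\act^*)^\A$ is the union of the powers of $\act^\A$, starting with the identity.

In the remaining three rules, Proposition~\ref{prop:sat} lets us pass between a model and its expansions. For \rn{Comp_E}, a model of $\Gamma$ satisfies $t\tr{\act_1\comp\act_2}u$, so it has an expansion to $\Sigma[x]$ that satisfies $t\tr{\act_1}x$ and $x\tr{\act_2}u$. The expansion satisfies $\Gamma$, hence $\gamma$, and so the original model satisfies $\gamma$. For \rn{Quant_I}, argue in the same way with an expansion that satisfies $\psi$. For \rn{Quant_E}, the $\Sigma$-reduct of a model of $\Gamma\cup\{\psi\}$ satisfies $\Gamma\cup\{\Exists{X}\psi\}$. It therefore satisfies $\gamma$, and so does the model itself.
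\end{proof}

\end{document}
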